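\documentclass[reqno, 11pt]{amsart}

\usepackage[letterpaper,hmargin=1in,vmargin=1.2in]{geometry}
\usepackage{amsmath, amssymb, amsthm, url}
\usepackage[colorlinks=true]{hyperref}

\newcommand \R {\mathbb{R}}
\newcommand \Sph {\mathbb{S}^2}
\DeclareMathOperator \re {Re}
\DeclareMathOperator \im {Im}
\DeclareMathOperator \Op {Op}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thm}{Theorem}
\numberwithin{equation}{section}
\numberwithin{prop}{section}

\title[A short proof of convergence for wavespeed reconstruction]
{A short proof of convergence for the reconstruction of a wavespeed from
bounded frequency data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Datchev and de Hoop that Landweber
iteration recovers a piecewise constant wavespeed from bandlimited boundary
data, including their exponential bounds in terms of the bandwidth. We obtain
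stability from the zero frequency limit, and all the necessary resolvent
estimates from one weighted energy inequality.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give a self-contained proof of the main theorem of Datchev
and de Hoop \cite{ddh}. It concerns the recovery of a piecewise constant
wavespeed $c$ in a domain $\Omega \subset \R^3$ from the boundary values of
solutions to
\begin{equation}\label{e:wave}
\partial_t^2 u - c^2 \Delta u = f\, dS,
\end{equation}
where $dS$ is surface measure on $\partial\Omega$ and the frequencies of $f$
lie in $[-\lambda_0,\lambda_0]$. The theorem says that Landweber iteration
converges locally at an exponential rate, and it bounds the constants as
$\lambda_0 \to \infty$.

The proof in \cite{ddh} draws on several substantial results. These are
Lipschitz stability for the Dirichlet-to-Neumann map \cite{bdhq}, the relation
of that map to the single-layer potential \cite{na}, black box scattering
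theory, the uniqueness theorems of Rellich and Aronszajn, the Carleman
argument of \cite{d}, and the convergence theorem of \cite{dqs}. We invoke
none of them. Our tools are Green's formula, the maximum principle, Parseval's
identity, the Fredholm alternative, and the $H^2$ regularity of volume
potentials.

\subsection*{Stability in finite dimensions}

When the derivative of a forward map is injective with closed range, local
Lipschitz stability follows: see Stefanov and Uhlmann \cite{stu}. For finitely
many unknowns, see also Bourgeois \cite{bo}, Eller and Rieder \cite{er}, and
Alberti and Santacesaria \cite{as}. Such arguments can replace \cite{bdhq}
once injectivity is known. At a fixed nonzero frequency, the usual proof of
injectivity requires the complex geometrical optics solutions of Sylvester and
Uhlmann \cite{su}.

\subsection*{Low-frequency data}

We avoid those solutions by letting the frequency $\lambda$ tend to zero.
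Lavrent'ev \cite{la} observed that the coefficient of $\lambda^2$ in the
scattered field is linear in $c^{-2}-1$; see \cite{klz} for a recent account.
This linear map is injective by Calder\'on's argument with harmonic
exponentials \cite{ca}. The norm on the data in \cite{ddh} turns out to be
exactly a mean square over $[-\lambda_0,\lambda_0]$, so these two classical
ideas give the lower bound that the iteration needs. Zero frequency was used
for a similar purpose, in a hybrid imaging problem, by Alberti, Ammari and
Ruan \cite{aar}.

\subsection*{Resolvent estimates}

For upper bounds we use an energy on spheres, a method due to Kato \cite{k}
and developed by Cardoso and Vodev \cite{cv} and Datchev \cite{d}. Our
auxiliary potential $p$ is modelled on the function $\psi$ of
\cite[\S3]{ddh}. There, and in later work such as \cite{sh}, the weight comes
from a Riccati equation studied by comparison arguments. We use the associated
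linear equation, for which existence and bounds are immediate. We also work
directly at real frequencies, treating infinity in the spirit of Morawetz and
Ludwig \cite{ml} (see also \cite{gps}). Finally, we leave a parameter free in
the weight. As a result, one inequality gives both the exponential estimate
for polar partitions and the solvability of the forward problem for all
partitions.

\subsection*{Main result}

The setting is that of \cite{ddh}. The domain $\Omega \subset \R^3$ is bounded
and smooth. The sets $D_0, \dots, D_N \subset \Omega$ are nonempty, disjoint,
open and Lipschitz, their closures cover $\overline\Omega$, and only
$\overline{D_0}$ meets $\partial\Omega$. Let $X = \R^N$ with the Euclidean
norm. We identify $(b_1,\dots,b_N) \in X_0 := (0,\infty)^N$ with the function
$c$ on $\R^3$ which equals $b_j$ on $D_j$ for $j \ge 1$, and $1$ elsewhere.

For $\lambda_0 \ge 1$, the sources are those
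$f \in L^2(\R;H^{-1/2}(\partial\Omega))$ for which
$\hat f(\lambda) = \int e^{-it\lambda}f(t)dt$ is supported in
$[-\lambda_0,\lambda_0]$. With $\tau_{\partial\Omega}$ the trace on
$\partial\Omega$, the data associated to \eqref{e:wave} are
\[
F(c) := \tau_{\partial\Omega}(U_c - U_1), \qquad
U_cf(t) := \frac 1{2\pi}\int e^{-it\lambda}
(-c^2\Delta - (\lambda+i0)^2)^{-1}\big(\hat f(\lambda)dS\big)\,d\lambda.
\]
They are measured in the Hilbert space $Y$ with norm
\[
\|Z\|_Y^2 := \sum_{j=1}^\infty \int_I
\|(Z\psi_j)(t)\|^2_{H^{1/2}(\partial\Omega)}\,dt,
\]
where $\{\psi_j\}$ is an orthonormal basis of sources and $I$ is an interval
of length $\pi/\lambda_0$. Since $X$ is real, adjoints are taken with respect
to the real part of the inner product of $Y$. Given the true wavespeed
$c^\dagger \in X_0$, an initial guess $c_0$, and a step size $\mu$, put
\begin{equation}\label{e:land}
c_{m+1} = c_m - \mu DF(c_m)^*(F(c_m) - F(c^\dagger)).
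\end{equation}

We write $x = r\theta$ in polar coordinates. We call a bounded measurable
function $n \ge 0$ on $\R^3$ \emph{admissible} if there is a bounded
nondecreasing $s\colon (0,\infty) \to [0,\infty)$ such that, after changing
$n$ on a null set,
\begin{equation}\label{e:adm}
r \mapsto n(r\theta) + s(r) \quad
\textrm{is nondecreasing for every } \theta \in \Sph.
\end{equation}

\begin{thm}[Datchev and de Hoop]
Fix $c^\dagger \in X_0$.
\begin{enumerate}
\item For every $\lambda_0 \ge 1$ and all sufficiently small $C_0, \ \mu > 0$,
there is $C_1>0$ such that $\|c_0 - c^\dagger\|_X \le C_0$ implies
\[
\|c_m - c^\dagger\|_X \le C_0e^{-m/C_1}, \qquad m \ge 0.
\]
\item Suppose that $\partial_r c^\dagger$ is supported on finitely many
spheres centered at the origin or, more generally, that $(c^\dagger)^{-2}$ is
admissible. Then the constants can be chosen so that
$C_0^{-1} + \mu^{-1} + C_1 \le e^{C\lambda_0}$, with $C$ independent of
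$\lambda_0$.
\end{enumerate}
\end{thm}

The first hypothesis in (2) is the condition of \cite{ddh} that the subdomains
respect polar coordinates. It does imply that $n = (c^\dagger)^{-2}$ is
admissible: along rays, $n$ is constant between the radii $r_i$ of the
spheres, so we may take $s(r) = \|n\|_{L^\infty}\#\{i : r_i \le r\}$.
Admissibility itself says that $-\partial_r n$ is dominated by a finite
measure in $r$, and this is the form in which the hypothesis is used in
\cite[\S3]{ddh}.

\subsection*{Outline of the paper}

In \S\ref{s:res} we prove the energy inequality and deduce the resolvent
estimates. In \S\ref{s:forward} we give a formula for $F$ and show that its
leading term at zero frequency is injective. In \S\ref{s:der} we bound the
derivatives of $F$. In \S\ref{s:conv} we show that each step of \eqref{e:land}
reduces the error by a fixed factor.

\section{Resolvent Estimates}\label{s:res}

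Fix $R$ with $\overline\Omega \subset B := \{|x|<R\}$. Primes denote
$\partial_r$, and constants $C$ never depend on $\lambda$ or $\lambda_0$. Put
$\Phi_\lambda(x) := e^{i\lambda|x|}/4\pi|x|$. If $\lambda \in \R$, and
$g \in L^2(B)$ is extended by zero, then $u = \Phi_\lambda * g$ belongs to
$H^2_{\mathrm{loc}}(\R^3)$ and solves $(-\Delta - \lambda^2)u = g$. Expanding
the kernel as $r \to \infty$ gives a smooth function $u_\infty$ on $\Sph$ such
that
\begin{equation}\label{e:far}
ru = e^{i\lambda r}u_\infty(\theta) + O(1/r), \qquad
(ru)' = i\lambda e^{i\lambda r}u_\infty(\theta) + O(1/r).
\end{equation}

\begin{lem}\label{l:energy}
Let $n$ be admissible and equal to $1$ outside $B$, and let $\kappa>0$. There
is $C$ such that, for each $\lambda \in \R$, there is a radial function $y$
with $1 \le y \le e^{C|\lambda|}$ and the following property. If
$g \in L^2(B)$, $u = \Phi_\lambda * g$, and $f = (-\Delta - \lambda^2n)u$,
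then
\begin{equation}\label{e:carl}
\kappa\lambda^2\int_B |u/y|^2 \le R^2\int_B|f/y|^2
+ C\left|\lambda \im \int_B f\bar u\right|.
\end{equation}
\end{lem}

\begin{proof}
We first construct $y$. With $s$ as in \eqref{e:adm}, put
\[
\rho := R(\sup n + \sup s + \kappa), \qquad
p(r) := \begin{cases} s(r) + \kappa, & r<R,\\
\max(\rho/r - 1,0), & r \ge R,\end{cases}
\qquad V := r(n+p).
\]
Then $V = \kappa r + r(n+s) \le \rho$ for $r<R$, and $V = \max(\rho,r)$ for
$r \ge R$. So along each ray $V$ is nonnegative and nondecreasing. We take it
to be right continuous, and its Stieltjes measure obeys $dV \ge \kappa\,dr$ on
$(0,R)$.

Solve $y(r) = 1 + \lambda^2\int_r^\infty (t-r)p(t)y(t)\,dt$ by iteration. The
$k$th term of the series lies between $0$ and
$(\lambda^2\sup p)^k\max(\rho-r,0)^{2k}/(2k)!$. Hence
\[
1 \le y \le e^{C|\lambda|}, \qquad y' \le 0, \qquad y'' = \lambda^2py,
\qquad y = 1 \textrm{ for } r \ge \rho.
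\]

The function $w := ru/y$ is locally $H^2$ away from the origin, and it solves
\[
w'' + r^{-2}\Delta_\theta w + \lambda^2(n+p)w = -2(y'/y)w' - rf/y.
\]
Multiply by $2r\bar w'$, take real parts, and integrate by parts over
$(a,b]\times\Sph$, where $0<a<b$. For the term $\lambda^2V(|w|^2)'$ we do this
along rays, on almost all of which $w$ is absolutely continuous. In terms of
\[
E(r) := \int_{\Sph}\left(r|w'|^2 - r^{-1}|\nabla_\theta w|^2
+ \lambda^2V|w|^2\right)d\theta,
\]
the result is
\begin{equation}\label{e:id}
\begin{split}
E(b) - E(a) = {}& \int_{\Sph}\int_a^b\left(
\Big(1 - \frac{4ry'}y\Big)|w'|^2 + \frac{|\nabla_\theta w|^2}{r^2}
- \frac{2r^2}y\re (f\bar w')\right)dr\,d\theta\\
&+ \lambda^2\int_{\Sph}\int_{(a,b]}|w|^2\,dV\,d\theta.
\end{split}
\end{equation}
Since $y' \le 0$, completing the square shows that the first integrand is at
least $-r^4|f/y|^2$. Also
$E(a) \ge -a^3\int_{\Sph}|\nabla u(a\theta)|^2d\theta$, and this lower bound
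tends to $0$ along some sequence $a \to 0$ because $\nabla u \in L^2(B)$. Take
$b = \rho$ and pass to the limit. As $dx = r^2dr\,d\theta$ and $f=0$ outside
$B$, we obtain
\begin{equation}\label{e:inner}
\kappa\lambda^2\int_B|u/y|^2 \le R^2\int_B|f/y|^2 + E(\rho).
\end{equation}

For $r \ge \rho$ we have $w = ru$, $f = 0$, and $V = r$. There \eqref{e:id}
gives $E' \ge E/r$, so $E/r$ is nondecreasing. By \eqref{e:far} and Green's
formula,
\[
\frac{E(\rho)}\rho \le 2\lambda^2\int_{\Sph}|u_\infty|^2d\theta
= 2\lambda\lim_{r\to\infty}\im\int_{\Sph}u'\bar u\,r^2d\theta
= -2\lambda\im\int_Bf\bar u.
\]
Inserting this into \eqref{e:inner} proves \eqref{e:carl}.
\end{proof}

Let $\omega := D_1\cup\dots\cup D_N$, so that
$\overline\omega \subset \Omega$. For $c \in X_0$, the function
$q_c := c^{-2}-1$ vanishes outside $\omega$. Let $G_\lambda$ be the operator
$g \mapsto (\Phi_\lambda*g)|_\omega$ on $L^2(\omega)$. Because $|x-z|^{-1}$ is
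square integrable on $\omega\times\omega$, this operator is compact,
continuous in norm for $\lambda \in \mathbb C$, and bounded uniformly for
$\lambda \in \R$.

\begin{prop}\label{p:res}
Let $c \in X_0$.
\begin{enumerate}
\item The inverse $T_c(\lambda) := (1 - \lambda^2q_cG_\lambda)^{-1}$ exists on
$L^2(\omega)$ for every $\lambda \in \R$.
\item If $c^{-2}$ is admissible, then
$\|T_c(\lambda)\| \le Ce^{C|\lambda|}$ for every $\lambda \in \R$.
\end{enumerate}
\end{prop}

\begin{proof}
To prove (1), by the Fredholm alternative it suffices to show that
$g = \lambda^2q_cG_\lambda g$ with $\lambda \ne 0$ forces $g=0$. Put
$u = \Phi_\lambda*g$ and apply Lemma \ref{l:energy} with $n \equiv 1$. Then
$f = g = \lambda^2q_cu$, so $f\bar u$ is real and
\[
\kappa\int_B|u/y|^2 \le R^2\lambda^2\|q_c\|_{L^\infty}^2\int_B|u/y|^2.
\]
Taking $\kappa$ large gives $u=0$ in $B$, and hence $g=0$.

To prove (2), let $\|f\|_{L^2(\omega)}=1$, $g = T_c(\lambda)f$, and
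$u = \Phi_\lambda*g$. Then
$(-\Delta - \lambda^2c^{-2})u = g - \lambda^2q_cu = f$. By Lemma
\ref{l:energy} with $n = c^{-2}$ and $\kappa=1$, the number
$\alpha := |\lambda|\,\|u\|_{L^2(B)}$ obeys
\[
\alpha^2 \le e^{2C|\lambda|}(R^2 + C\alpha), \qquad \textrm{so that} \qquad
\alpha \le (R+C)e^{2C|\lambda|}.
\]
Now use $\|g\|_{L^2} \le 1 + |\lambda|\,\|q_c\|_{L^\infty}\alpha$.
\end{proof}

\section{Forward Operator}\label{s:forward}

In this section and the next we do not assume admissibility. Define
$A_\lambda\colon L^2(\omega) \to H^{1/2}(\partial\Omega)$ and its transpose
$A^t_\lambda\colon H^{-1/2}(\partial\Omega) \to L^2(\omega)$ by
\[
A_\lambda g := \tau_{\partial\Omega}(\Phi_\lambda*g), \qquad
A_\lambda^t\phi := (\Phi_\lambda*(\phi\,dS))|_\omega.
\]
Their kernel is smooth, since $\overline\omega$ is disjoint from
$\partial\Omega$. They are therefore continuous in $\lambda \in \mathbb C$ in
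the Hilbert--Schmidt norm. Bounding the $H^{1/2}$ norm by the $H^1$ norm gives
\begin{equation}\label{e:a}
\|A_\lambda\|_{HS}^2 = \int_\omega
\|\Phi_\lambda(\cdot-z)\|^2_{H^{1/2}(\partial\Omega)}\,dz
\le C(1+|\lambda|)^2, \qquad \lambda \in \R,
\end{equation}
and $A^t_\lambda$ obeys the same bound. If $K(\lambda)$,
$|\lambda| \le \lambda_0$, is a continuous family of Hilbert--Schmidt
operators $H^{-1/2}(\partial\Omega) \to H^{1/2}(\partial\Omega)$, put
\[
\Op(K)f(t) := \frac1{2\pi}\int e^{-it\lambda}K(\lambda)\hat f(\lambda)\,d\lambda.
\]

\begin{prop}\label{p:forward}
For $c \in X_0$ we have $F(c) = \Op(K_c)$, where
\begin{equation}\label{e:k}
K_c(\lambda) := \lambda^2A_\lambda T_c(\lambda)q_cA_\lambda^t.
\end{equation}
Moreover, for every family $K$ as above,
\begin{equation}\label{e:mean}
\|\Op(K)\|_Y^2 = \frac1{2\lambda_0}\int_{-\lambda_0}^{\lambda_0}
\|K(\lambda)\|_{HS}^2\,d\lambda.
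\end{equation}
\end{prop}

\begin{proof}
Let $\im\lambda>0$ and
$u = (-c^2\Delta - \lambda^2)^{-1}(\phi\,dS) \in H^1(\R^3)$. Since $c=1$ near
$\partial\Omega$, we have $(-\Delta-\lambda^2)u = \phi\,dS + \lambda^2q_cu$.
This gives the Lippmann--Schwinger equation
\[
u = \Phi_\lambda*(\phi\,dS) + \lambda^2\Phi_\lambda*(q_cu),
\]
where the first term on the right is the solution for $c \equiv 1$.
Multiplying by $q_c$ gives
$(1-\lambda^2q_cG_\lambda)(q_cu) = q_cA^t_\lambda\phi$. By Proposition
\ref{p:res}(1), $T_c(\lambda)$ exists and is continuous on a complex
neighborhood of $\R$. There the trace of the second term on the right is
$K_c(\lambda)\phi$, and letting $\im\lambda \to 0$ proves $F(c) = \Op(K_c)$.

Hilbert--Schmidt norms do not depend on the basis. So to prove \eqref{e:mean}
we may use the sources given by
$\hat\psi_{k\ell}(\lambda) = \sqrt{2\pi}\,a_k(\lambda)\phi_\ell$, where
$\{a_k\}$ and $\{\phi_\ell\}$ are orthonormal bases of
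$L^2(-\lambda_0,\lambda_0)$ and $H^{-1/2}(\partial\Omega)$. For each fixed
$t$, Parseval's identity in $k$ gives
\[
\sum_{k,\ell}\|\Op(K)\psi_{k\ell}(t)\|^2_{H^{1/2}}
= \frac1{2\pi}\sum_\ell\int_{-\lambda_0}^{\lambda_0}
\|K(\lambda)\phi_\ell\|^2_{H^{1/2}}\,d\lambda
= \frac1{2\pi}\int_{-\lambda_0}^{\lambda_0}\|K(\lambda)\|_{HS}^2\,d\lambda.
\]
Integrate over $I$, which has length $\pi/\lambda_0$.
\end{proof}

As $\lambda \to 0$, $\lambda^{-2}K_c(\lambda)$ tends to $A_0q_cA_0^t$, the
operator in Lavrent'ev's equation. The following classical fact shows that it
determines $q_c$.

\begin{lem}\label{l:inj}
If $q \in L^\infty(\omega)$ and $A_0qA_0^t = 0$, then $q=0$.
\end{lem}

\begin{proof}
The kernel
\[
k(x,\tilde x) := \int_\omega\Phi_0(x-z)q(z)\Phi_0(\tilde x-z)\,dz
\]
vanishes on $\partial\Omega\times\partial\Omega$. In each variable it is
harmonic outside $\overline\omega$ and tends to $0$ at infinity. By the
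maximum principle, first in $x$ and then in $\tilde x$, it vanishes for all
$x,\tilde x \notin \Omega$. If $v_\pm$ are harmonic on $\R^3$, Green's formula
gives
\[
v_\pm(z) = \int_{\partial B}\big(v_\pm'(x) - v_\pm(x)\partial_r\big)
\Phi_0(x-z)\,dS(x), \qquad z \in \omega.
\]
Since $k$ and its derivatives vanish on $\partial B\times\partial B$, it
follows that $\int qv_+v_- = 0$. Given $\xi \in \R^3$, choose $\eta\perp\xi$
with $|\eta| = |\xi|$ and take $v_\pm(z) = e^{(-i\xi\pm\eta)\cdot z/2}$. We
obtain $\int q(z)e^{-i\xi\cdot z}dz = 0$ for all $\xi$, so $q=0$.
\end{proof}

\section{Fr\'echet Derivative}\label{s:der}

From now on $c^\dagger$ is fixed, and constants may depend on it. Put
\[
M := \lambda_0 + \max_{|\lambda|\le\lambda_0}\|T_{c^\dagger}(\lambda)\|.
\]
This is finite by Proposition \ref{p:res}(1) and continuity.

\begin{lem}\label{l:der}
The map $F\colon X_0 \to Y$ is smooth. There is $C_* \ge 1$, independent of
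$\lambda_0$, such that the following hold with $L := C_*M^{11}$. If
$\|c-c^\dagger\|_X \le 1/L$, then $c \in X_0$ and
\begin{equation}\label{e:upper}
\|DF(c)\| \le L, \qquad \|D^2F(c)\| \le L.
\end{equation}
Moreover,
\begin{equation}\label{e:lower}
\|DF(c^\dagger)h\|_Y \ge \|h\|_X/L, \qquad h \in X.
\end{equation}
\end{lem}

\begin{proof}
The map $c \mapsto q_c = \sum_{j=1}^N(b_j^{-2}-1)\mathbf 1_{D_j} \in L^\infty$
is smooth. So is inversion in the Banach algebra of continuous operator-valued
functions on $[-\lambda_0,\lambda_0]$. Hence $F$ is smooth by Proposition
\ref{p:forward}, and its derivatives are found by differentiating \eqref{e:k}
using
\begin{equation}\label{e:dt}
\partial_jT_c = \lambda^2T_c(\partial_jq_c)G_\lambda T_c, \qquad
\partial_j := \partial/\partial b_j.
\end{equation}

Let $\|c-c^\dagger\|_X \le 1/L$ and $|\lambda| \le \lambda_0$. If $C_*$ is
large, then $c$ lies in a fixed compact ball in $X_0$, and
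$\|\lambda^2(q_c-q_{c^\dagger})G_\lambda\| \le CM^2/L \le 1/(2M)$. A Neumann
series then gives $\|T_c\| \le 2M$. By \eqref{e:dt}, the first and second
derivatives of $T_c$ have norms at most $CM^4$ and $CM^7$. By \eqref{e:a} and
\eqref{e:k}, those of $K_c$ have Hilbert--Schmidt norms at most $CM^{11}$.
Here $C$ does not depend on $C_*$, so \eqref{e:upper} follows from
\eqref{e:mean} for $C_*$ large.

Now take $c = c^\dagger$ and let $\lambda \to 0$. Then $T_c \to 1$ and
$\partial_jT_c \to 0$, so
\[
\lambda^{-2}\partial_jK_c(\lambda) \to -2b_j^{-3}A_0\mathbf 1_{D_j}A_0^t,
\qquad j = 1,\dots,N,
\]
in the Hilbert--Schmidt norm. These $N$ limits are linearly independent by
Lemma \ref{l:inj}. Hence there is $\delta \in (0,1]$, independent of
$\lambda_0$, such that
\[
\Big\|\sum_{j=1}^Nh_j\partial_jK_c(\lambda)\Big\|_{HS}
\ge \delta\lambda^2\|h\|_X, \qquad |\lambda| \le \delta, \quad h \in X.
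\]
By \eqref{e:mean} we get
$\|DF(c^\dagger)h\|_Y^2 \ge \delta^7\|h\|_X^2/(5\lambda_0)$. Since
$\lambda_0 \le M$, this implies \eqref{e:lower} for $C_*$ large.
\end{proof}

\section{Proof of Theorem and Discussion}\label{s:conv}

What remains is the usual linearization of an iteration at its fixed point.

\begin{proof}[Proof of Theorem]
With $L$ as in Lemma \ref{l:der}, take
\[
0 < C_0 \le \frac1{4L^4}, \qquad 0 < \mu \le \frac1{L^2}, \qquad
C_1 = \frac{2L^2}\mu.
\]
Put $J = DF(c^\dagger)$. By \eqref{e:upper} and \eqref{e:lower}, the symmetric
matrix $J^*J$ has its eigenvalues in $[L^{-2},L^2]$, so
$\|1-\mu J^*J\| \le 1-\mu L^{-2}$. Suppose that $h = c_m - c^\dagger$ obeys
$\|h\|_X \le C_0$. By \eqref{e:land},
\[
\begin{split}
c_{m+1}-c^\dagger = (1-\mu J^*J)h
&- \mu\,(DF(c_m)-J)^*\big(F(c_m)-F(c^\dagger)\big)\\
&- \mu\,J^*\big(F(c_m)-F(c^\dagger)-Jh\big).
\end{split}
\]
By \eqref{e:upper} and Taylor's theorem, each of the last two terms has norm
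at most $\mu L^2\|h\|_X^2$. Therefore
\[
\|c_{m+1}-c^\dagger\|_X
\le \left(1-\frac\mu{L^2}+2\mu L^2C_0\right)\|h\|_X
\le \left(1-\frac\mu{2L^2}\right)\|h\|_X
\le e^{-1/C_1}\|c_m-c^\dagger\|_X.
\]
By induction the iterates stay in $X_0$ and part (1) holds.

Under the hypothesis of part (2), Proposition \ref{p:res}(2) shows that $M$,
and hence $L$, is at most $e^{C\lambda_0}$. Take $C_0 = 1/(4L^4)$,
$\mu = L^{-2}$, and $C_1 = 2L^4$.
\end{proof}

The Lipschitz regularity of the subdomains was never used. The same proof
applies whenever $D_1,\dots,D_N$ are disjoint measurable sets of positive
measure with closures in $\Omega$. On the other hand, our proof of
\eqref{e:lower} uses the fact that the frequency band contains $0$, so it does
not recover the single-frequency stability estimate of \cite{bdhq}.

\begin{thebibliography}{BdHQ}

\bibitem[AAR]{aar} Giovanni S. Alberti, Habib Ammari, and Kaixi Ruan,
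\textit{Multi-frequency acousto-electromagnetic tomography}, arXiv:1410.4119.

\bibitem[AlSa]{as} Giovanni S. Alberti and Matteo Santacesaria,
\textit{Infinite-dimensional inverse problems with finite measurements},
Arch. Ration. Mech. Anal., 243 (2022), pp. 1--31.

\bibitem[BdHQ]{bdhq} Elena Beretta, Maarten V. de Hoop, and Lingyun Qiu,
\textit{Lipschitz stability of an inverse boundary value problem for a
Schr\"odinger-type equation}, SIAM J. Math. Anal., 45:2 (2013), pp. 679--699.

\bibitem[Bo]{bo} Laurent Bourgeois, \textit{A remark on Lipschitz stability
for inverse problems}, C. R. Math. Acad. Sci. Paris, 351 (2013), pp. 187--190.

\bibitem[Ca]{ca} Alberto P. Calder\'on, \textit{On an inverse boundary value
problem}, Seminar on Numerical Analysis and its Applications to Continuum
Physics, Soc. Brasil. Mat., Rio de Janeiro, 1980, pp. 65--73.

\bibitem[CaVo]{cv} Fernando Cardoso and Georgi Vodev, \textit{Uniform
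estimates of the resolvent of the Laplace--Beltrami operator on infinite
volume Riemannian manifolds II}, Ann. Henri Poincar\'e, 3:4 (2002),
pp. 673--691.

\bibitem[Da]{d} Kiril Datchev, \textit{Quantitative limiting absorption
principle in the semiclassical limit}, Geom. Funct. Anal., 24:3 (2014),
pp. 740--747.

\bibitem[DdH]{ddh} Kiril Datchev and Maarten V. de Hoop, \textit{Iterative
reconstruction of the wavespeed for the wave equation with bounded frequency
boundary data}, arXiv:1506.09014.

\bibitem[dHQS]{dqs} Maarten V. de Hoop, Lingyun Qiu, and Otmar Scherzer,
\textit{Local analysis of inverse problems: H\"older stability and iterative
reconstruction}, Inverse Problems, 28:4 (2012), 045001.

\bibitem[ElRi]{er} Matthias Eller and Andreas Rieder, \textit{Tangential cone
condition and Lipschitz stability for the full waveform forward operator in
the acoustic regime}, Inverse Problems, 37 (2021), 085011.

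\bibitem[GPS]{gps} Ivan G. Graham, Owen R. Pembery, and Euan A. Spence,
\textit{The Helmholtz equation in heterogeneous media: a priori bounds,
well-posedness, and resonances}, arXiv:1801.08095.

\bibitem[Ka]{k} Tosio Kato, \textit{Growth properties of solutions of the
reduced wave equation with a variable coefficient}, Comm. Pure Appl. Math.,
12 (1959), pp. 403--425.

\bibitem[KLZ]{klz} Michael V. Klibanov, Jingzhi Li, and Wenlong Zhang,
\textit{Linear Lavrent'ev integral equation for the numerical solution of a
nonlinear coefficient inverse problem}, arXiv:2010.14144.

\bibitem[La]{la} M. M. Lavrent'ev, \textit{On an inverse problem for the wave
equation}, Dokl. Akad. Nauk SSSR, 157:3 (1964), pp. 520--521.

\bibitem[MoLu]{ml} Cathleen S. Morawetz and Donald Ludwig, \textit{An
inequality for the reduced wave operator and the justification of geometrical
optics}, Comm. Pure Appl. Math., 21 (1968), pp. 187--203.

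\bibitem[Na]{na} Adrian I. Nachman, \textit{Reconstructions from boundary
measurements}, Ann. of Math. (2), 128 (1988), pp. 531--576.

\bibitem[Sh]{sh} Jacob Shapiro, \textit{Semiclassical resolvent bound for
compactly supported $L^\infty$ potentials}, arXiv:1802.09008.

\bibitem[StUh]{stu} Plamen Stefanov and Gunther Uhlmann, \textit{Linearizing
non-linear inverse problems and an application to inverse backscattering},
J. Funct. Anal., 256 (2009), pp. 2842--2866.

\bibitem[SyUh]{su} John Sylvester and Gunther Uhlmann, \textit{A global
uniqueness theorem for an inverse boundary value problem}, Ann. of Math. (2),
125:1 (1987), pp. 153--169.

\end{thebibliography}

\end{document}
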